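\documentclass{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage[colorlinks]{hyperref}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ee}{\mathfrak e}
\newcommand{\sA}{\mathsf A}\newcommand{\sa}{\mathsf a}
\newcommand{\sP}{\mathsf P}\newcommand{\spp}{\mathsf p}
\newcommand{\sW}{\mathsf W}\newcommand{\sw}{\mathsf w}
\newcommand{\rD}{\mathrm D}
\newcommand{\At}{\widetilde{\mathbb A}^+}
\newcommand{\Bt}{\widetilde{\mathbb B}^+_{\mathrm{rig}}}
\newcommand{\HIw}{H^1_{\mathrm{Iw}}}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
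\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\newtheorem{lettercorollary}[lettertheorem]{Corollary}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Balanced norms and the integral images of Coleman maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a crystalline representation of $G_{\Qp}$ with Hodge--Tate weights in $[0,r]$. We show that, up to an error $O(\log r)$, the Galois-stable lattices in $V$ are classified by the norms on $\mathbb D_{\mathrm{cris}}(V^*)$ which satisfy an explicit balancing condition. To the same precision, this norm determines the valuations of the periods, the integral image of Perrin-Riou's regulator, and the Newton polygons of the integral Coleman maps. The dimension and the weights are arbitrary, and the order of the error in the classification is best possible. For a non-ordinary modular form of weight $k$ we obtain closed formulae, which change shape when $v_p(a_p)$ crosses $(k-1)/(p+1)$ and $(k-1)/p$.
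\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Fix an odd prime $p$ and a finite extension $E/\Qp$, with ring of integers $\cO$ and uniformiser $\varpi$. Let $V$ be an $E$-linear crystalline representation of $G_{\Qp}$ with Hodge--Tate weights $0\le r_1\le\dots\le r_d=r$, let $T\subset V$ be a stable lattice, and put $D=\mathbb D_{\mathrm{cris}}(V)$. Write $\Gamma=\mathrm{Gal}(\Qp(\mu_{p^\infty})/\Qp)=\Delta\times\Gamma_1$. Perrin-Riou's regulator \cite{PR}
\[ \LL_V:\HIw(\Qp,T)\longrightarrow\cH(\Gamma)\otimes D \]
turns Euler systems into $p$-adic $L$-functions. Using a basis of the Wach module $\mathbb N(T)$, Lei, Loeffler and Zerbes \cite{LLZ10,LLZ11} wrote it as the product of a vector of bounded Coleman maps $\Col_1,\dots,\Col_d$ and a logarithm matrix $\underline M$. In \cite{LLZ11} they found the images of these maps after inverting $p$. For modular forms they also showed that the integral image of $\Col_i$ has finite index in an explicit ideal, but not how large that index is.

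Integrally, the determinant of $\LL_V$ is known by work of Benois and Berger \cite{BB}. Finer information has required an explicit model of $\mathbb N(T)$. Such models come from strongly divisible lattices when $r\le p-1$ \cite{FL,Be04}. In dimension two there are models of the Wach or Kisin module when the slope is large compared with the weight \cite{BLZ,BL}. Accordingly, applications such as \cite{LLZ17,CLW,GL} are made in weight at most $p+1$. Comparison results that hold in all weights, for instance \cite[Th\'eor\`eme IV.1.1]{Be04}, lose a power of $p$ whose exponent is linear in $r$. That is as large as the quantities studied below.

\subsection{Main results}

We describe these integral structures, in every dimension and weight, with a logarithmic error. Put
\[ \ee=1+\log_p(1+r),\qquad s_n=\frac{1}{p^{n-1}(p-1)}\quad(n\in\ZZ), \]
where $\log_p$ is the real logarithm to base $p$. We write $a\approx b$ if $|a-b|\le C\ee$ for a constant $C$ that \emph{depends only on $d$}. For norms, the bound is to hold at every non-zero vector.

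Norms on the dual $D^*$ are written additively. A norm induces norms on the exterior powers, and $\vp$ acts on norms by $\vp u=u\circ\vp^{-1}$. Two norms $u,u'$ have a common orthogonal basis $(e_i)$. The numbers $c_i=u'(e_i)-u(e_i)$ are the \emph{entries} of $u'-u$. The norms $u_\tau$ with orthogonal basis $(e_i)$ and
\begin{equation}\label{eq:dir} u_\tau(e_i)=u(e_i)+\tau c_i \end{equation}
trace out the geodesic from $u$ to $u'$. Similarly, a filtration $F$ has an adapted $u$-orthogonal basis, and taking for $c_i$ the degree of $e_i$ in \eqref{eq:dir} gives a ray. Let $U\subseteq D^*$ be a subspace and $\xi_U$ a generator of $\det U$. In the two cases we write $\deg_{u,u'}(U)$ and $\deg_{u,F}(U)$ for the right derivative of $u_\tau(\xi_U)$ at $\tau=0$.

\begin{definition}
A norm $u$ on $D^*$ is \emph{balanced} if, for every subspace $U$,
\[ p\deg_{u,\vp u}(U)+\deg_{u,\vp^{-1}u}(U)+(p-1)\deg_{u,\Fil}(U)\le0. \]
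The \emph{path of $u$} is the family $(h_s)_{s>0}$ with $h_{s_n}=\vp^nu$ which is a geodesic of constant speed on each $[s_{n+1},s_n]$.
\end{definition}

The condition involves only the filtered $\vp$-module. Our first result says that it replaces strong divisibility in arbitrary weight. Let $v_s$ be the Gauss valuations on the period ring, and measure the periods of $T$ by the norms
\[ \spp_s(\xi)=\min_{y\in T}v_s(\xi(y))\qquad(\xi\in D^*). \]
Let $v_T$ be the norm on $V$ defined by $T$. For two norms put $\|u-u'\|=\sup|u-u'|$.

\begin{lettertheorem}[Theorems \ref{thm:exist} and \ref{thm:converse}, Corollary \ref{cor:cramer}]\label{thm:A}
Call $T$ and $u$ \emph{associated} if $\spp_s\approx h_s$ for all $s>0$. Every stable lattice is associated with a balanced norm, and every balanced norm is associated with a stable lattice. If $T,T'$ are associated with $u,u'$, then $\|v_T-v_{T'}\|\approx\|u-u'\|$.
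\end{lettertheorem}

The error cannot be made $o(\log r)$; see Remark \ref{rem:sharp}.

A finite convex minimisation, described in \S\ref{sec:wachpath}, attaches to $u$ a second path $(g_s)_{0<s<1}$. It satisfies the same kind of balancing condition, but is at rest for $s\ge s_1$. The regulator follows $h$, the logarithm matrix follows $g$, and the Coleman maps measure the difference.

\begin{lettertheorem}[Theorem \ref{thm:images}]\label{thm:B}
Suppose that $V$ has no trivial quotient and that $T$ is associated with $u$. Use any basis of $\mathbb N(T)$, and any basis $b_1,\dots,b_d$ of $D$, to define $\Col$ and $\underline M$. Let $\eta$ be a character of $\Delta$, let $0<s<1$, and let $0\ne\xi\in D^*$.
\begin{enumerate}
\item[(a)] The minimum of $v_s(\xi(\LL_V(z)^\eta))$ over $z\in\HIw(\Qp,T)$ is $\approx h_{s/p}(\xi)$.
\item[(b)] We have $\min_iv_s\big(\sum_j\underline M_{ij}\,\xi(b_j)\big)\approx g_s(\vp^{-1}\xi)$.
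\item[(c)] For $1\le l\le d$, the least value of $v_s$ on the $l\times l$ minors formed from the vectors $\Col^\eta(z)$ is $\approx$ the sum of the $l$ smallest entries of $h_s-g_s$.
\end{enumerate}
\end{lettertheorem}

Part (c) gives the Newton polygons of all the Fitting ideals of the cokernel of $\Col^\eta$.

Now let $f$ be a newform of weight $k\ge2$ and level prime to $p$, with $\sigma=v_p(a_p)>0$. Take $V=V_f(k-1)$, so that $r=k-1$. Put
\[
\nu=\min\Big(\sigma,\frac r{p+1}\Big),\qquad
\lambda_\infty=\begin{cases}
\frac r2&\text{if }\sigma\le\frac r{p+1},\\[2pt]
\frac r2-\frac{p(p-1)}2\big(\sigma-\frac r{p+1}\big)&\text{if }\frac r{p+1}\le\sigma\le\frac rp,\\[2pt]
\frac r{p+1}&\text{if }\sigma\ge\frac rp.
\end{cases}
\]
Let $\Phi$ be the continuous function with $\Phi(0)=0$ which has slope $\lambda_n$ on $[s_{n+1},s_n]$, where
\[ \lambda_0=\nu,\qquad\lambda_1=\min(p\nu,\,r-p\nu),\qquad\lambda_n=\min(p^n\nu,\,\lambda_\infty)\quad(n\ge2). \]

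\begin{lettertheorem}[Propositions \ref{prop:unique} and \ref{prop:path}]\label{thm:C}
Let $\omega$ span $\Fil^rD^*$. Up to an additive constant, the only balanced norm is the one with orthogonal basis $\omega,\vp\omega$ and values $0,\nu$. For every stable lattice $T$, every basis of $\mathbb N(T)$, every $\eta$ and every $0<s<1$,
\[ \min\big\{v_s(\Col_i^\eta(z)):\ i=1,2,\ z\in\HIw(\Qp,T)\big\}\approx\Phi(s). \]
\end{lettertheorem}

\begin{lettercorollary}[\S\ref{sec:cons}]\label{cor:D}
There is an absolute constant $C$ such that the following hold in the situation of Theorem \ref{thm:C}.
\begin{enumerate}
\item[(a)] If $\nu\ge C\ee$, the index of the image of $\Col_i^\eta$ in $\cO[[\Gamma_1]]$ is at least $p^{[E:\Qp](\nu-C\ee)^2/2}$.
\item[(b)] An element of this image with $\mu$-invariant zero has $\lambda$-invariant at least $\lambda_\infty-C\ee\,pr/\nu$.
\item[(c)] If $T/\varpi^aT$ has a $G_{\Qp}$-stable submodule which is free of rank one over $\cO/\varpi^a$, then $a\,v_p(\varpi)\le C\ee$.
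\end{enumerate}
\end{lettercorollary}

Thus the finite indices in \cite[\S5.3]{LLZ11} grow at least exponentially in $k^2$ when the slope is proportional to the weight, whatever basis is chosen. Part (b) applies to the signed $p$-adic $L$-functions of $f$, formed from an integral multiple of Kato's class.

The two thresholds have appeared before in the study of reductions modulo $p$. The number $r/(p+1)$ is Gouv\^ea's bound for slopes \cite{Go}, for which see \cite{LTXZ}, and $r/p$ is the bound of Bergdall and Levin \cite{BL}.

\begin{remark}
These results are estimates, not exact formulae. They do not determine $T/\varpi T$, and they say nothing about the global questions of the main conjecture or the vanishing of $\mu$.
\end{remark}

The proofs have two steps. In \S\ref{sec:descent} we use the action of $\Gamma$ to show that on each circle the Wach lattice is close to a lattice with constant coefficients. This is an estimate in the spirit of Dwork and Robba \cite{DR}. In \S\ref{sec:harm} we prove a maximum principle, which compares the resulting family of norms with a harmonic path in the Bruhat--Tits building.

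Several ideas are borrowed. Balancing is the semistability condition for weighted configurations of \cite{KLM}, as it occurs for harmonic maps to buildings \cite{GS}. The use of a gap between slopes follows reduction theory \cite{Gr}. Cornut \cite{Co} has used buildings to prove Laffaille's theorem \cite{La} on the existence of strongly divisible lattices. The isometry property of the Mellin transform used in \S\ref{sec:images} is a variant of a result of \cite{LLZ17}.

\subsection{Setup and notation}

\subsubsection{Power series}
We write $v=v_p$. Let $A=\cO[[\pi]]$, and let $\cR$ be the ring of series over $E$ converging on the open unit disc, with the usual operators $\vp,\psi$ and action of $\Gamma$. Put $t=\log(1+\pi)$, $q=\vp(\pi)/\pi$ and $q_n=\vp^{n-1}(q)$. Let $\gamma\in\Gamma_1$ have cyclotomic character $1+p$, and put $X=\gamma-1$ and $\Lambda=\cO[[X]]\subset\cH=E\otimes\cH(\Gamma_1)$.

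For a series in $\pi$ or in $X$ with coefficients $a_i$, set $v_s=\min_i(v(a_i)+is)$. For a vector, take the minimum over its coordinates. For a piecewise affine function we write $\rD_s$ for the right derivative at $s$ minus the left derivative.

\subsubsection{Periods}
Let $\At=W(\cO_{\mathbb C_p^\flat})$, and normalise the valuation $v^\flat$ of $\mathbb C_p^\flat$ by $v^\flat(\pi\bmod p)=1$. The ring $E\otimes\Bt$ is a finite product. Each factor $\cB$ is the completion of $W_\cO(\cO_{\mathbb C_p^\flat})[1/p]$ for the multiplicative valuations
\[ v_s\Big(\sum\varpi^i[x_i]\Big)=\min_i\big(i\,v(\varpi)+s\,v^\flat(x_i)\big)\qquad(s>0); \]
see \cite[Ch.~1]{FF}. For $b\neq0$ the function $s\mapsto v_s(b)$ is concave. Locally it has finitely many affine pieces, with constant terms in $v(\varpi)\ZZ$. The Galois group permutes the factors and preserves $v_s$. Frobenius permutes them transitively, and $v_{s/p}(\vp b)=v_s(b)$.

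We fix one factor $\cB$. It contains the ring of integers $\breve\cO$ of the completed maximal unramified extension of $E$. For $s<1$ the two meanings of $v_s$ on $\cR$ agree. We have $v_s(q_n)=\min(1,s/s_n)$ for all $n\in\ZZ$, and $v_s(t)$ has slope $p^n$ on $[s_{n+1},s_n]$.

\subsubsection{Wach modules}
The filtration on $D^*$ has jumps $r_i$, and $v(\det(\vp\mid D^*))=m$, where $m=\sum r_i$. Put $N=\mathbb N(T)$. We use the following facts from \cite[\S\S II.1--II.2, III.2--III.4]{Be04}.
\begin{enumerate}
\item[(W1)] $N$ is a free $\Gamma$-stable $A$-submodule of $\cR\otimes D$ of rank $d$, and $\Gamma$ is trivial on $N/\pi N$. The inclusion has determinant in $(t/\pi)^mE^\times A^\times$.
\item[(W2)] $N\subseteq\vp^*N$, with determinant in $q^mA^\times$, and $\pi^rN$ is stable under $\vp$.
\item[(W3)] If $n\ge1$, $j\ge0$ and $\xi\in\vp^n\Fil^jD^*$, then $\xi(N)\subseteq q_n^j\cR$.
\item[(W4)] Inside $\Bt\otimes D$ we have $\pi^r\At N\subseteq\At T\subseteq\At N$.
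\end{enumerate}
If $V$ has no trivial quotient, then $\HIw(\Qp,T)=N^{\psi=1}$ by \cite[Theorem A.3]{Be03}. Moreover $\LL_V=(\mathfrak M^{-1}\otimes1)\circ(1-\vp)$, where $\mathfrak M$ is the Mellin transform \cite[\S3.1]{LLZ11}.

\subsubsection{Norms}
The norms on $D^*$, with $\dist(u,u')^2=\sum c_i^2$, form the extended building of $\mathrm{GL}(D^*)$. This is a locally compact complete CAT(0) polyhedron, whose geodesics are given by \eqref{eq:dir}; see \cite{GI,Pa}. Fix a generator $\mathbf d$ of $\bigwedge^dD^*$ and put $\vol(u)=u(\mathbf d)$. Then $\vol(\vp u)=\vol(u)-m$. For a basis $(e_i)$ and a set of indices $I$, put $e_I=\bigwedge_{i\in I}e_i$.

\section{Wach modules and constant lattices}\label{sec:descent}

\subsection{Two families of valuations}

For $\xi\in\bigwedge^lD^*$ define
\[ \sP_s(\xi)=\min_{Y\in\bigwedge^lT}v_s(\xi(Y))\quad(s>0),\qquad \sW_s(\xi)=\min_{Y\in\bigwedge^lN}v_s(\xi(Y))\quad(0<s<1). \]
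The minima may be taken over bases. Since $T$ is Galois-stable, $\sP_s$ does not depend on the choice of $\cB$.

Let $\sA$ stand for $\sP$ or $\sW$. It is a norm on each exterior power, varies continuously with $s$, and satisfies $\sA_s(\xi\wedge\xi')\ge\sA_s(\xi)+\sA_s(\xi')$. We write $\sa_s$ (that is, $\spp_s$ or $\sw_s$) for its restriction to $D^*$, and also for the norms which this restriction induces on exterior powers. Thus $\sa_s\le\sA_s$. By (W2) and (W4),
\begin{equation}\label{eq:frob}
\sP_{s/p}(\vp\xi)=\sP_s(\xi),\qquad\sW_{s/p}(\vp\xi)\ge\sW_s(\xi),\qquad\sW_s\le\sP_s\le\sW_s+lrs.
\end{equation}

Let $F_s$ be the filtration $\vp^n\Fil$ if $s=s_n$, and the trivial filtration in degree $0$ for other $s$. Suppose that $\xi=e_I$ for a basis adapted to $F_s$, and let $j$ be the sum of the degrees of the $e_i$ with $i\in I$. At $s=s_n$ each $\xi(Y)$ is divisible by $q_n^j$, by (W3), (W4) and Frobenius equivariance. Hence, for every $s$,
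\begin{equation}\label{eq:kink}
\rD_s\,v_\bullet(\xi(Y))\le-j/s,\qquad\rD_s\sA(\xi)\le-j/s.
\end{equation}
The first inequality holds whenever $\xi(Y)\neq0$, also for $Y\in\breve\cO\otimes\bigwedge^lT$.

The period of $\det V$ is a constant multiple of $t^m$. By (W1), and by \eqref{eq:frob} as $s\to0$, we obtain
\begin{equation}\label{eq:det}
\sP_s(\mathbf d)=\text{const}+m\,v_s(t),\qquad\sW_s(\mathbf d)=\sP_s(\mathbf d)-ms.
\end{equation}
In particular the second inequality of \eqref{eq:kink} is an equality for $\xi=\mathbf d$.

\subsection{The descent estimate}

Write $v_s^N(x)$ for $v_s$ of the coordinates of $x$ in a basis of $N$. It does not depend on the basis.

\begin{lemma}\label{lem:gamma}
For $x\in N$ and $0<s<1$, we have $v^N_s((\gamma-1)x)\ge v^N_s(x)+\min(1,(p-1)s)$.
\end{lemma}
\begin{proof}
The same bound holds on $A$, because $\gamma(\pi)=\pi(1+(1+\pi)q)$. By averaging we can choose a $\Delta$-invariant basis $(n_i)$ of $N$. The group $\Delta$ acts on $\pi^jN/\pi^{j+1}N$ by the $j$th power of the Teichm\"uller character. Therefore $(\gamma-1)n_i\in(\pi N)^\Delta\subseteq\pi^{p-1}N$, and the lemma follows.
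\end{proof}

\begin{theorem}\label{thm:descent}
There is a number $\ve\ge2$ with $\ve\approx0$ such that
\[ \sa_s\le\sA_s\le\sa_s+\ve \]
on every exterior power, for both families and all $s$ in their domains.
\end{theorem}
\begin{proof}
It is enough to bound the defect $\sA_s(\mathbf d)-\vol(\sa_s)$. Indeed, expand $\xi$ in the monomials $e_I$ of an $\sa_s$-orthogonal basis and take its product with each complementary monomial.

\emph{Step 1: a bound for $\sW$ which depends on $s$.} We have $\vp\sw_s\le\sw_{s/p}\le\sw_s$, and the volumes of the outer norms differ by $m$. Hence
\begin{equation}\label{eq:growth} \sw_{s/p}\ge\sw_s-m. \end{equation}
By continuity we may take $s$ irrational. Let $K$ be the completion of $E[\pi,\pi^{-1}]$ for $v_s$. A non-zero element of $K$ has a unique dominant term, whose exponent we denote by $\ord$. In particular $K$ is a field. We identify $\xi\in D^*$ with the column vector $(\xi(n_i))_i\in K^d$.

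On $\cR\otimes D$ we have $\log\gamma=\log(1+p)\,t(1+\pi)\,d/d\pi$. Lemma \ref{lem:gamma} gives
\[ v_s^N((\log\gamma)n_i)\ge\min_{j\ge1}(js-v(j))=v_s(t). \]
So, with $\partial=\pi\,d/d\pi$, there is a matrix $G$ over $K$ such that $v_s(G)\ge-1$ and $\partial\xi=G\xi$ for all $\xi\in D^*$.

Let $\xi_1,\dots,\xi_d$ be $\sw_s$-orthogonal. Put $w_i=\sw_s(\xi_i)$ and
\[ \theta_l=\sW_s(\xi_1\wedge\dots\wedge\xi_l)-(w_1+\dots+w_l), \]
so that $0=\theta_1\le\theta_2\le\cdots$. Suppose that $e=\theta_{l+1}-\theta_l$ is positive. Among the $l\times l$ minors of $(\xi_1,\dots,\xi_l)$ choose one, $Q$, of least valuation. Choose $x_i\in K$ so that $y=\xi_{l+1}-\sum_{i\le l}x_i\xi_i$ vanishes in the rows of this minor. The other coordinates of $y$ are minors of size $l+1$ divided by $Q$, so $v_s(y)\ge w_{l+1}+e$.

We have $\sum(\partial x_i)\xi_i=Gy-\partial y$. Taking the exterior product with all but one of $\xi_1,\dots,\xi_l$ gives
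\begin{equation}\label{eq:lower} v_s(\partial x_i)+w_i\ge w_{l+1}+e-1-\theta_l. \end{equation}

Let $a_i\in E$ be the constant term of $x_i$, and put $\xi'=\xi_{l+1}-\sum a_i\xi_i$. By orthogonality, $\sw_s(\xi')\le w_{l+1}<v_s(y)$. Since $\xi'-y=\sum(x_i-a_i)\xi_i$, some index $i$ satisfies
\[ v_s(x_i-a_i)+w_i\le\sw_s(\xi'). \]
By Cramer's rule $x_i-a_i=Q'/Q$, where $Q'$ is obtained from $Q$ by replacing the column $\xi_i$ with $\xi'$.

For both $Q$ and $Q'$, the value of $v_s$ exceeds the sum of the values of $\sw_s$ on the columns by at most $\theta_l$. By \eqref{eq:growth}, the value of $v_{s/p}$ is at least that sum minus $lm$. Looking at dominant terms, we find that $\ord Q$ and $\ord Q'$ lie in $[0,R]$, where $R=2(\theta_l+lm)/s$. The integer $\ord(x_i-a_i)$ is thus non-zero and at most $R$ in absolute value. Therefore
\[ v_s(\partial x_i)+w_i\le v_s(x_i-a_i)+w_i+\log_pR\le w_{l+1}+\log_pR. \]
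With \eqref{eq:lower}, this gives $e\le1+\theta_l+\log_pR$.

Since $\log_p(1+\theta_l)\le\theta_l$, we conclude that in all cases
\[ \theta_{l+1}\le3\theta_l+1+\log_p\big(2(1+d^2r)/s\big). \]
So the defect $\theta_d$ of $\sW_s$ is $\approx0$ when $s\ge1/(p(r+2))$.

\emph{Step 2: all radii.} By \eqref{eq:frob}, the defects of $\sP_s$ and $\sW_s$ differ by at most $drs$, and that of $\sP_s$ is invariant under $s\mapsto s/p$. Step 1, applied on $[\frac1{p(r+2)},\frac1{r+2}]$, therefore bounds the defect of $\sP_s$ for all $s$. This in turn bounds the defect of $\sW_s$ for $s\le1/(r+2)$.
\end{proof}

\begin{corollary}\label{cor:cramer}
For non-zero $x\in N$ and $y\in V$, the numbers
\[ \min_{\xi\ne0}\big(v_s(\xi(x))-\sw_s(\xi)\big)-v_s^N(x)\qquad\text{and}\qquad\min_{\xi\ne0}\big(v_s(\xi(y))-\spp_s(\xi)\big)-v_T(y) \]
lie in $[0,\ve]$. If $T'$ is another stable lattice, with period norms $\spp'_s$, then $\|v_T-v_{T'}\|\approx\|\spp_s-\spp'_s\|$.
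\end{corollary}
\begin{proof}
Each minimum is attained on an orthogonal basis, and the first assertion is Cramer's rule together with the bound on the defect. It gives $\|v_T-v_{T'}\|\le\|\spp_s-\spp'_s\|+\ve$. The inequality $\|\spp_s-\spp'_s\|\le\|v_T-v_{T'}\|$ follows from the definition of $\spp_s$.
\end{proof}

\section{Harmonic paths and Galois-stable lattices}\label{sec:harm}

In this section we prove Theorem \ref{thm:A}.

\subsection{Some linear algebra of norms}

By a \emph{direction} at $u$ we mean a family \eqref{eq:dir}, coming from a second norm or from a filtration. We write $\deg$ for its degree function.

\begin{lemma}\label{lem:adapt}
Fix a direction at $u$ and a subspace $U$. Let $(u^\tau)$ be the ray from $u$ defined by the filtration with $U$ in degree $1$ and $D^*/U$ in degree $0$. The basis in \eqref{eq:dir}, and a set $J$ of $\dim U$ indices with complement $I$, can be chosen so that:
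\begin{enumerate}
\item[(a)] $\deg(U)=\sum_{j\in J}c_j$ and $u(e_I\wedge\xi_U)=u(e_I)+u(\xi_U)$;
\item[(b)] for small $\tau\ge0$ the basis is $u^\tau$-orthogonal, and $u^\tau-u$ takes the value $\tau$ on $e_j$ for $j\in J$ and $0$ on $e_i$ for $i\in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with any basis as in \eqref{eq:dir} and write $\xi_U=\sum a_Je_J$. Choose $J$ so that $u_\tau(a_Je_J)$ is minimal for all small $\tau>0$. This gives (a).

The space $U$ has a basis $f_j=e_j+\sum_{i\in I}a_{ij}e_i$, indexed by $j\in J$. The $a_{ij}$ are ratios of Pl\"ucker coordinates, so $u_\tau(a_{ij}e_i)\ge u_\tau(e_j)$ for small $\tau\ge0$. Form $f'_j$ by discarding the terms for which this inequality is strict at $\tau=0$. The remaining terms have $c_i\ge c_j$. Replacing $e_j$ by $f'_j$ therefore gives another basis as in \eqref{eq:dir}, with the same values and the same $c_i$. Finally, $u^\tau(f_j-f'_j)\ge u^\tau(f_j)$ for small $\tau$, which gives (b).
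\end{proof}

For a filtration $F$ in degrees $\ge0$, put $\beta_F(x)=\sum_{j\ge1}x(\xi_{F^j})$, the sum being over the non-zero steps. This is a Lipschitz function of the norm $x$, and it is concave along geodesics.

\begin{lemma}\label{lem:min}
Let $y,z$ be norms, and let $a>0$ and $b,c\ge0$. The function
\[ x\longmapsto\tfrac a2\dist(x,y)^2+\tfrac b2\dist(x,z)^2-c\,\beta_F(x) \]
has a unique minimiser $x$, which depends continuously on $y$ and $z$. It satisfies
\[ a\deg_{x,y}(U)+b\deg_{x,z}(U)+c\deg_{x,F}(U)\le0 \]
for all $U$, with equality for $U=D^*$.
\end{lemma}
\begin{proof}
The function is strictly convex, and it tends to infinity with $x$, locally uniformly in $y$ and $z$. This gives the first assertion. Apply Lemma \ref{lem:adapt} to each term separately. It shows that the derivative of the function along $x^\tau$ is minus the displayed sum. For $U=D^*$ we can move in both senses.
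\end{proof}

\subsection{A maximum principle}

A \emph{path} is a continuous family of norms $h_s$ on an interval which is a geodesic of constant speed between consecutive points $s_n$. We call it \emph{harmonic} if, at every interior point $s$,
\begin{equation}\label{eq:harm}
\rD_sh(\xi_U)+s^{-1}\deg_{h_s,F_s}(U)\le0\quad\text{for all $U$, with equality for $U=D^*$.}
\end{equation}
This is automatic away from the $s_n$. We have $s_0-s_1=1$, $s_{-1}-s_0=p$ and $s_0^{-1}=(p-1)/p$. It follows that the path of $u$ is harmonic exactly when $u$ is balanced.

Given a path, and one of the families $\sA$ defined on its interval, put
\[ \delta_l(s)=\max_{0\ne\xi\in\bigwedge^lD^*}\big(h_s(\xi)-\sA_s(\xi)\big),\qquad\Theta(s)=\max_{0\le l\le d}\big(\delta_l(s)-2\ve\,l(d-l)\big)\ge0. \]
The maximum defining $\delta_l$ is attained on the monomials of any $h_s$-orthogonal basis. So $\delta_l$ is locally piecewise affine in $s$, and for fixed $s$ it is a convex function of the norm $h_s$.

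Let $c_1\ge\dots\ge c_d$ be the entries of $h_s-\sa_s$, in a common orthogonal basis $\xi_1,\dots,\xi_d$. Put $S_l=c_1+\dots+c_l$ and $\xi_{[l]}=\xi_1\wedge\dots\wedge\xi_l$. Theorem \ref{thm:descent} gives $S_l-\ve\le\delta_l(s)\le S_l$. Consequently
\begin{equation}\label{eq:equiv}
h_s\approx\sa_s\quad\Longleftrightarrow\quad\Theta(s)\approx0\text{ and }\delta_d(s)\approx0.
\end{equation}
Call a non-zero $\xi\in\bigwedge^lD^*$ \emph{extremal at $s$} if $h_s(\xi)-\sA_s(\xi)>\delta_l(s)-1$. This is an open condition on $s$.

\begin{proposition}\label{prop:max}
If $h$ is harmonic, then $\Theta$ is convex and $\delta_d$ is affine. More precisely, suppose that $0<l<d$ attains the maximum defining $\Theta(s)$ at an interior point $s$. Then:
\begin{enumerate}
\item[(a)] $c_l-c_{l+1}\ge2\ve$;
\item[(b)] $\xi_{[l]}$ is extremal, and each extremal $\xi$ has the form $a\xi_{[l]}+\xi'$ with $a\in E^\times$ and $\sA_s(\xi')>\sA_s(\xi)+1$;
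\item[(c)] there is an extremal monomial $\xi$ in a basis adapted to $F_s$, of total degree $j$ say, such that
\[ \rD_s\delta_l\ge-\rD_s\sA(\xi)-j/s\ge0. \]
\end{enumerate}
\end{proposition}
\begin{proof}
The function $\delta_d$ is affine by \eqref{eq:det} and \eqref{eq:harm}, and $\delta_0=0$. Since $\rD_s\Theta\ge\rD_s\delta_l$ for a maximising $l$, convexity will follow from (c).

Maximality gives $2\delta_l-\delta_{l-1}-\delta_{l+1}\ge4\ve$. As $c_l-c_{l+1}=2S_l-S_{l-1}-S_{l+1}$, this proves (a).

Write any $\xi$ as $a\xi_{[l]}+\xi'$, where $\xi'$ is a combination of the other monomials in the $\xi_i$. By (a) and Theorem \ref{thm:descent},
\begin{equation}\label{eq:gap}
\sA_s(\xi')\ge h_s(\xi)-S_l+2\ve,\qquad\sA_s(\xi_{[l]})\le h_s(\xi_{[l]})-S_l+\ve.
\end{equation}
So $\xi_{[l]}$ attains $\delta_l(s)$. If $\xi$ is extremal, the first bound gives $\sA_s(\xi')>\sA_s(\xi)-1+\ve$. This proves (b). It follows that $\rD_s\sA(\xi)$ is the same for all extremal $\xi$.

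Let $U=\langle\xi_{l+1},\dots,\xi_d\rangle$. Suppose that $h_s(\xi\wedge\xi_U)=h_s(\xi)+h_s(\xi_U)$. Then $h_s(a\xi_{[l]})=h_s(\xi)$, and \eqref{eq:gap} shows that $\xi$ attains $\delta_l(s)$.

There are three directions at $h_s$ to consider: along the path to the left, along the path to the right, and that of $F_s$. For each of them, Lemma \ref{lem:adapt}(a) provides a monomial $e_I$ of the kind just described, whose rate of growth in that direction is $\deg(D^*)-\deg(U)$. Let $\xi$ be the monomial for the third direction, so that $j=\deg_{h_s,F_s}(D^*)-\deg_{h_s,F_s}(U)$. Use the other two monomials to bound $\delta_l$ from below on either side of $s$. This gives
\[ \rD_s\delta_l\ge\rD_sh(\mathbf d)-\rD_sh(\xi_U)-\rD_s\sA(\xi)\ge-j/s-\rD_s\sA(\xi), \]
where the second inequality is \eqref{eq:harm}. The last expression is non-negative by \eqref{eq:kink}.
\end{proof}

\subsection{From lattices to norms}

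\begin{theorem}\label{thm:exist}
Every stable lattice is associated with a balanced norm.
\end{theorem}
\begin{proof}
Take $\sA=\sP$. Let $\cK$ be the set of norms $u$ for which $\Theta(s_0)=\delta_d(s_0)=0$ when $h_{s_0}=u$. It is closed and convex, and it is compact by \eqref{eq:equiv}. It contains $\spp_{s_0}+\theta/d$, where $\theta\in[0,\ve]$ is the defect at $s_0$.

Let $\Psi(u)$ be the minimiser in Lemma \ref{lem:min} for
\[ (y,z,F)=(\vp u,\vp^{-1}u,\Fil),\qquad(a,b,c)=(p,1,p-1). \]
The path on $[s_1,s_{-1}]$ through $\vp u,\Psi(u),\vp^{-1}u$ is harmonic. If $u\in\cK$, then $\Theta$ and $\delta_d$ vanish at both ends of this path, by \eqref{eq:frob}. Proposition \ref{prop:max} shows that they vanish at $s_0$. So $\Psi$ is a continuous map from $\cK$ to itself.

The set $\cK$ is contractible, and nearest point projection makes it a retract of a compact polyhedron. By the Lefschetz fixed point theorem, $\Psi$ fixes some $u\in\cK$. This norm is balanced. Along its path, $\Theta$ and $\delta_d$ vanish at every $s_n$, and hence everywhere. Now apply \eqref{eq:equiv}.
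\end{proof}

\subsection{From norms to lattices}

\begin{theorem}\label{thm:converse}
Let $u$ be balanced, with path $h$. Then
\[ T_u=\{y\in V:\ v_s(\xi(y))\ge h_s(\xi)\text{ for all }s>0\text{ and }\xi\in D^*\} \]
is a stable lattice associated with $u$.
\end{theorem}
\begin{proof}
Since $h_{s/p}=\vp h_s$, the set $T_u$ is the same for every factor $\cB$. It is therefore Galois-stable. It is an $\cO$-module containing no line. For any stable lattice, $\|\spp_s-h_s\|$ is continuous and invariant under $s\mapsto s/p$, hence bounded, so $T_u$ contains a multiple of that lattice. Thus $T=T_u$ is a lattice, and its period norms satisfy $\spp_s\ge h_s$.

Compare the harmonic path $h+\kappa$ with $\sP$, where $\kappa$ is a constant. The functions $\Theta$ and $\delta_d$ are convex and invariant under $s\mapsto s/p$, so they are constant. Choose $\kappa$ so that $\delta_d=0$.

We shall show that $\Theta=0$. This is enough, for the following reason. It gives $h_s+\kappa\approx\spp_s$. We have $\spp_s\ge h_s$ for all $s$, while $\spp_s\ge h_s+1$ fails for some $s$, because $p^{-1}T\not\subseteq T_u$. Hence $\kappa\approx0$.

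Suppose then that $\Theta>0$. An index $l$ attaining the maximum at some point has $0<l<d$. Near that point $\delta_l$ is convex by Proposition \ref{prop:max}(c), and it has a local maximum there, so it is locally constant. The set where $l$ attains the maximum is thus open and closed, and so is all of $(0,\infty)$. In particular, equality holds throughout Proposition \ref{prop:max}(c) at every $s$.

For $Y\in\breve\cO\otimes\bigwedge^lT$ define
\[ \phi_Y(s)=\min\big(1,\ v_s(\xi(Y))-\sP_s(\xi)\big)\ge0, \]
where $\xi$ is extremal at $s$. By Proposition \ref{prop:max}(b), the choice of $\xi$ does not matter. Choosing $\xi$ as in part (c), we have $\rD_s\sP(\xi)=-j/s$, and \eqref{eq:kink} gives $\rD_s\phi_Y\le0$. So $\phi_Y$ is concave.

Let $p^{f_E}$ be the order of the residue field of $E$. The operator $\vp^{f_E}$ acts on $\cB$, and on $Y$ through $\breve\cO$, and
\begin{equation}\label{eq:per} \phi_{\vp^{f_E}Y}(s/p^{f_E})=\phi_Y(s). \end{equation}
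If $Y\in\bigwedge^lT$, it follows that $\phi_Y$ is constant. Comparing constant terms of affine pieces shows that its value lies in $v(\varpi)\ZZ$.

Order a basis $y_1,\dots,y_d$ of $T$ so that $Y_0=y_1\wedge\dots\wedge y_l$ has $\phi_{Y_0}=0$. For $1\le i\le l$, form $Y_i$ from $Y_0$ by replacing $y_i$ with $y_{l+1}$. At an irrational $s$ each non-zero element of $\cB$ has a unique dominant term, so the residue field of $v_s$ is $\overline{\mathbb F}_p$. We can therefore find $a_i\in\breve\cO$ such that $\phi_{Y_i-a_iY_0}$ is positive at this $s$. Being concave and non-negative, it is then positive everywhere. By \eqref{eq:per}, $\vp^{f_E}(a_i)\equiv a_i$ modulo $\varpi$. So we may take $a_i\in\cO$, and then $\phi_{Y_i-a_iY_0}\ge v(\varpi)$.

Put $y=y_{l+1}-\sum_{i\le l}a_iy_i$. Fix any $s$, and let $\xi_1,\dots,\xi_d$ be the common orthogonal basis at $s$ used in Proposition \ref{prop:max}. For $j\le l$, Cramer's rule gives
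\[ \xi_{[l]}(Y_0)\,\xi_j(y)=\sum_{i\le l}\xi_{[l]}(Y_i-a_iY_0)\,\xi_j(y_i). \]
Hence $v_s(\xi_j(y))\ge\spp_s(\xi_j)+v(\varpi)\ge h_s(\xi_j)+v(\varpi)$. For $j>l$, Proposition \ref{prop:max}(a) and the inequality $\spp_s(\xi_l)\ge h_s(\xi_l)$ give
\[ v_s(\xi_j(y))\ge\spp_s(\xi_j)\ge h_s(\xi_j)+2\ve. \]
So $\varpi^{-1}y\in T_u$. This is impossible, since $y$ is a primitive vector of $T_u$.
\end{proof}

\subsection{The path of the Wach module}\label{sec:wachpath}

Let $u$ be balanced, and let $n_0\ge1$ be least with $rs_{n_0}\le1$. Put $x_{n_0}=\vp^{n_0}u$, and let $x_1,\dots,x_{n_0-1}$ minimise the proper, strictly convex function
\[ \sum_{n=1}^{n_0-1}\Big(\frac{p^n}2\dist(x_n,x_{n+1})^2-\frac1{s_n}\,\beta_{\vp^n\Fil}(x_n)\Big). \]
Define $g$ to be the path on $(0,1)$ which equals $h$ for $s\le s_{n_0}$, takes the value $x_n$ at $s_n$ for $1\le n\le n_0$, and is constant on $[s_1,1)$. By Lemma \ref{lem:min} it is harmonic on $(s_{n_0},1)$.

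\begin{proposition}\label{prop:wach}
Let $s^*\le s_1$, and let $g'$ be a harmonic path on $[s^*,1)$ which is constant on $[s_1,1)$. If $g'_{s^*}\approx\sw_{s^*}$, then $g'_s\approx\sw_s$ throughout. In particular, if $T$ is associated with $u$, then $g_s\approx\sw_s$ for $0<s<1$.
\end{proposition}
\begin{proof}
Compare $g'$ with $\sW$. On $[s_1,1)$ the function $\delta_d$ is constant by \eqref{eq:det}, and $\Theta$ is non-increasing because $\sW_s$ is non-decreasing. By Proposition \ref{prop:max}, both statements hold on $[s^*,1)$. Now use \eqref{eq:equiv}. For the last assertion, \eqref{eq:frob} gives $\sw_s\approx\spp_s\approx h_s$ when $s\le s_{n_0}$.
\end{proof}

\section{Images of the regulator and of the Coleman maps}\label{sec:images}

In this section $V$ has no trivial quotient, $0<s<1$, and $\eta$ is a character of $\Delta$.

\subsection{Preliminary results on the Mellin transform}

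Give $N$ the $\Lambda$-module structure for which $x\mapsto(1+\pi)\vp(x)$ is linear, so that $X$ acts as $\pi+(1+\pi)(\gamma-1)$. Make $\cR$ into an $\cH$-module in the same way.

\begin{lemma}\label{lem:mellin}
Every $A$-basis $(n_i)$ of $N$ is a $\Lambda$-basis, and $v_s^N(\sum F_i\cdot n_i)=\min_iv_s(F_i)$. Similarly, the map $\iota:\cR\to\cH$ given by $\iota(x)=\mathfrak M^{-1}((1+\pi)\vp(x))$ preserves $v_s$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:gamma} and induction, $v_s^N(X^j\cdot n_i-\pi^jn_i)\ge js+\min(1-s,(p-2)s)$. This gives the isometry. For small $s$ it also gives $X^j\cdot n_i\equiv\pi^jn_i$ modulo $(\varpi,\pi^{j+1})N$, so the $n_i$ form a basis. The case of $\cR$ is the same.
\end{proof}

\begin{remark}
At the end of \cite[\S2]{LLZ11} it is conjectured that the first assertion also holds for bases of $N[1/p]$. This is false. Take $N=A^2$, and put
\[ x=(X-p)\cdot(1,\pi)=\big(\pi-p,\ (1+\pi)\gamma(\pi)-(1+p)\pi\big). \]
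The second coordinate does not vanish at $\pi=p$, so $x$ belongs to an $A[1/p]$-basis. It belongs to no $\Lambda[1/p]$-basis, since it is divisible by $X-p$.
\end{remark}

We have $(\vp^*N)^{\psi=0}=\bigoplus_{\delta\in\Delta}\delta\big((1+\pi)\vp(N)\big)$. Projection to the summand with $\delta=1$ identifies the $\eta$-component of this module with $N$. For $z\in(N^{\psi=1})^\eta$, the element $(1-\vp)z$ corresponds to
\[ \tilde z=\psi\big((1+\pi)^{-1}z\big). \]
Let $Z\subseteq N$ be the $\Lambda$-submodule formed by these $\tilde z$. Unwinding the definitions of \cite[\S3.1]{LLZ11}, and ignoring the unit factor $p-1$, we find that $\Col^\eta(z)$ is the vector of $\Lambda$-coordinates of $\tilde z$, and that
\begin{equation}\label{eq:dict}
(\vp\xi)(\LL_V(z)^\eta)=\iota(\xi(\tilde z)),\qquad\sum_j\underline M_{ij}\,(\vp\xi)(b_j)=\iota(\xi(n_i)).
\end{equation}

\begin{lemma}\label{lem:Z}
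\begin{enumerate}
\item[(a)] For $\tilde z\in Z$ and $\xi\in D^*$, we have $v_s(\xi(\tilde z))\ge\spp_s(\xi)-s$.
\item[(b)] There are $d$ elements of $Z$ whose determinant over $\Lambda$ has $v_s\le(m+d)s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The basis $1,\pi,\dots,\pi^{p-1}$ of $\cR$ over $\vp(\cR)$ is orthogonal for $v_{s/p}$, and $\psi(\pi^i)=(-1)^i$ for $0\le i<p$. Hence $v_s(\psi x)\ge v_{s/p}(x)-(s-s/p)$ for $x\in\cR$. Since $\psi z=z$, for every $n\ge1$ we get
\[ v_s(\xi(\tilde z))\ge v_{s/p^n}\big((\vp^n\xi)(z)\big)-s\ge\sw_{s/p^n}(\vp^n\xi)-s\ge\spp_s(\xi)-rs/p^n-s. \]
Now let $n\to\infty$.

(b) Put $M=\vp^*N$ and $N_0=\pi^{r+1}N$. By (W2), $\vp$ is topologically nilpotent on $N_0$, so $1-\vp$ is bijective there. Thus $M/(1-\vp)N$ is the cokernel of
\[ 1-\vp:N/N_0\longrightarrow M/N_0, \]
a map of finite free $\cO$-modules.

By (W2), $(M/N)[1/p]$ is a successive extension of vector spaces over $\Qp(\mu_p)$ with semilinear action of $\Delta$. It is therefore a sum of $m$ regular representations. So the ranks of the $\eta$-components of the source and target differ by $m$. Modulo $\varpi$ the kernel of the map is $(N/\varpi N)^{\vp=1}$, which has dimension at most $d$. Hence $(M/(1-\vp)N)^\eta$ can be generated over $\cO$ by $m+d$ elements.

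If $(1-\vp)x$ is killed by $\psi$, then $\psi x=x$. So $N/Z$ embeds in this module, and it too can be generated over $\cO$ by $m+d$ elements. Its Fitting ideal over $\Lambda$ contains the characteristic polynomial of a matrix giving the action of $X$ on these generators. This polynomial is monic of degree $m+d$, so it has $v_s\le(m+d)s$.
\end{proof}

\subsection{The integral images}

\begin{theorem}\label{thm:images}
We have $\min_{x\in Z}v_s(\xi(x))\approx\spp_s(\xi)$. The least value of $v_s$ on the $l\times l$ minors formed from the $\Lambda$-coordinates of elements of $Z$ is $\approx$ the sum of the $l$ smallest entries of $\spp_s-\sw_s$. Consequently, Theorem \ref{thm:B} holds.
\end{theorem}
\begin{proof}
Choose a basis $(\xi_j)$ which is orthogonal for both $\spp_s$ and $\sw_s$. Let $B$ be the matrix over $\cH$ with $B_{ij}=\iota(\xi_j(n_i))$. By Lemma \ref{lem:mellin} and Corollary \ref{cor:cramer}, every row vector $F\in\Lambda^d$ satisfies
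\[ v_s(F)\le\min_j\big(v_s((FB)_j)-\sw_s(\xi_j)\big)\le v_s(F)+\ve. \]
By scaling and density, the same holds over the $v_s$-completion of the fraction field of $\Lambda$. So $B$ is invertible over that field, and
\[ v_s(B_{ij})\ge\sw_s(\xi_j),\qquad v_s\big((B^{-1})_{ji}\big)\ge-\sw_s(\xi_j)-\ve. \]

Let the rows of a matrix $\mathbf C$ be the coordinates of a set of generators of $Z$. For a set $J$ of columns, let $\mu_J$ be the least valuation of a maximal minor of $\mathbf CB$ in those columns. By the Cauchy--Binet formula, the least valuation of an $l\times l$ minor of $\mathbf C$ is
\begin{equation}\label{eq:CB} \approx\min_{|J|=l}\big(\mu_J-\sw_s(\xi_J)\big). \end{equation}

Lemma \ref{lem:Z}(a) gives $\mu_J\ge\spp_s(\xi_J)-|J|s$. By \eqref{eq:det} and Theorem \ref{thm:descent}, we have $\vol(\spp_s)\approx\vol(\sw_s)+ms$. So Lemma \ref{lem:Z}(b) and \eqref{eq:CB} give $\mu_{\{1,\dots,d\}}\approx\vol(\spp_s)$. Laplace expansion shows that $\mu_J+\mu_{J^c}\le\mu_{\{1,\dots,d\}}$. Hence $\mu_J\approx\spp_s(\xi_J)$ for all $J$, and \eqref{eq:CB} gives the second assertion.

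The norm $\rho(\xi)=\min_{x\in Z}v_s(\xi(x))$ satisfies $\rho\ge\spp_s-s$ and $\vol(\rho)\le\mu_{\{1,\dots,d\}}\approx\vol(\spp_s)$. Therefore $\rho\approx\spp_s$.

Theorem \ref{thm:B} now follows from \eqref{eq:dict}, Lemma \ref{lem:mellin} and Proposition \ref{prop:wach}.
\end{proof}

\section{The Coleman maps for modular forms}\label{sec:mf}

Let $f,V,r,\sigma,\nu$ be as in the introduction. The filtration on $D^*$ has jumps $0$ and $r$, and the trace of $\vp$ has valuation $\sigma>0$. Both eigenvalues of $\vp$ thus have valuation strictly between $0$ and $r$. By weak admissibility, $V$ is irreducible and $\omega$ is not an eigenvector. Put $\omega_n=\vp^n\omega$. Then
\begin{equation}\label{eq:rec} b\,\omega_{n-1}=a\,\omega_n-\omega_{n+1},\qquad\text{where }v(a)=\sigma\text{ and }v(b)=r. \end{equation}

\subsection{The balanced norm}

Norms on $D^*$ modulo constants form a tree, with distance $|c_1-c_2|$. Its ends are the lines in $D^*$. For a line $U$ and a direction with entries $c_1\ge c_2$, we have $\deg(U)=c_1$ if the direction points towards $U$, and $\deg(U)=c_2$ otherwise.

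Let a path have image $x_n$ in the tree at $s_n$, and let $L_n$ be the distance from $x_n$ to $x_{n+1}$. Suppose that its volume satisfies the equality in \eqref{eq:harm}. At $x_n$, give the weights
\begin{equation}\label{eq:weights} L_{n-1},\qquad pL_n,\qquad(p-1)r \end{equation}
to the directions towards $x_{n-1}$, $x_{n+1}$ and $\omega_n$ respectively. Then the path is harmonic at $s_n$ if and only if no direction carries more than half of the total weight.

\begin{proposition}\label{prop:unique}
For a balanced norm $u$, the basis $\omega_0,\omega_1$ is orthogonal and $u(\omega_1)-u(\omega_0)=\nu$. The images $u_n,u_{n+1}$ of $\vp^nu,\vp^{n+1}u$ in the tree lie in this order on the line $(\omega_n,\omega_{n+1})$, at distance $L=r-2\nu$.
\end{proposition}
\begin{proof}
Let $L$ be the distance from $u_0$ to $u_1$. The weights at $u_0$ are $L$, $pL$ and $(p-1)r$. So $L>0$, and the directions towards $u_1$ and $\omega_0$ differ.

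Suppose that the directions towards $u_{-1}$ and $\omega_0$ agree. Then $pL=L+(p-1)r$, so $L=r$. Moreover the $u_n$ lie on a line, along which $\vp$ translates by $r$. The eigenvalues of $\vp$ then have valuations $0$ and $r$, which is excluded.

Thus these two directions differ as well. Applying $\vp$, we see that $u_0,u_1$ lie in this order on $(\omega_0,\omega_1)$. Hence $\omega_0,\omega_1$ is orthogonal for both $u$ and $\vp u$. On this basis the entries of $\vp u-u$ are $\nu'-r$ and $-\nu'$, where $\nu'=(r-L)/2$.

Normalise $u(\omega_0)=0$. From $(\vp u)(\omega_1)=0$ we get $u(\omega_1)=\nu'$. From \eqref{eq:rec} we get
\[ \nu'-r=(\vp u)(\omega_0)=u(\omega_{-1})=\min(\sigma,\nu')-r, \]
so $\nu'\le\sigma$. Again by \eqref{eq:rec}, the rays from $u_0$ to $\omega_{-1}$ and to $\omega_1$ share a segment of length $\sigma-\nu'$.

Balancing requires $(p-1)r\le(p+1)L$, that is, $\nu'\le r/(p+1)$. If $\nu'<\sigma$, only two directions carry weight, and so equality holds. Therefore $\nu'=\nu$.
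\end{proof}

A balanced norm exists by Theorem \ref{thm:exist}, so this proves the first assertion of Theorem \ref{thm:C}.

\subsection{The Newton polygon of the Coleman maps}

\begin{proposition}\label{prop:path}
There is a harmonic path $g'$ on $(0,1)$, constant on $[s_1,1)$, such that the entries of $h_s-g'_s$ are $\Phi(s)$ and $rs-\Phi(s)\ge\Phi(s)$.
\end{proposition}

This completes the proof of Theorem \ref{thm:C}. Indeed, $\|h_s-g'_s\|\to0$ as $s\to0$, so Proposition \ref{prop:wach} gives $g'_s\approx\sw_s$ for all $s$. We then apply Theorem \ref{thm:images} with $l=1$.

\begin{proof}
Put $\vol(g'_s)=\vol(h_s)-rs$. This satisfies the equality in \eqref{eq:harm} and is constant on $[s_1,1)$. It remains to choose points $x_n$ in the tree, for $n\ge1$, which satisfy the condition on the weights \eqref{eq:weights} with $L_0=0$. We must also check that the tree distance $\rho(s)$ between $g'_s$ and $h_s$ is $rs-2\Phi(s)$. Note that $s_n-s_{n+1}=p^{-n}$.

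\emph{Case 1: $\sigma\ge r/(p+1)$.} Here $(p+1)L=(p-1)r$. Put
\[ H=\min(\sigma,r/p)-\nu\in[0,\nu/p],\qquad \tau_n=-H(-p)^{2-n}\quad(n\ge2). \]
For $n\ge2$, let $x_n$ be the point of $(\omega_n,\omega_{n+1})$ at signed distance $\tau_n$ from $u_n$, measured towards $\omega_n$. Since $\tau_n\ge-(\sigma-\nu)$, it also lies on $(\omega_{n-1},\omega_n)$. Thus $L_n=L+\tau_n+\tau_{n+1}>0$ for $n\ge2$. Let $x_1$ lie at distance $L_1=r(1-1/p)$ from $x_2$, towards $\omega_1$.

At each $x_n$ the direction towards $\omega_n$ differs from the directions towards its neighbours. For $n\neq2$ we have $L_{n-1}+pL_n=(p-1)r$, which gives harmonicity. For $n=2$ we have
\[ L_1+pL_2=(p-1)r+(p-1)(\nu/p-H). \]
If $\sigma\ge r/p$ the last term vanishes. Otherwise $H=\sigma-\nu$, so the three directions at $x_2$ are distinct. The largest weight is then $(p-1)r$, and it is at most the sum of the other two.

For $n\ge1$, both paths run along $(\omega_n,\omega_{n+1})$ on $[s_{n+1},s_n]$. This gives $\rho(s)=p(p-1)Hs=(r-2\lambda_\infty)s$ for $s\le s_2$. On $[s_2,s_1]$ it shows that $\rho$ has slope $p(L_1-L)=2p\nu-r=r-2\lambda_1$.

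\emph{Case 2: $\sigma<r/(p+1)$.} Here $\nu=\sigma$. The $u_n$ lie on a line, and the ray to $\omega_n$ leaves this line at $u_n$. Let $n_1\ge2$ be least with $2p^{n_1}\nu\ge r$. Put $x_n=u_n$ for $n\ge n_1$. For $n=n_1-1,\dots,1$, let $x_n$ lie at distance $L_n=r(1-p^{-n})$ from $x_{n+1}$, towards $\omega_n$.

For $2\le n<n_1$ we have $L_n<L$. So $x_n$ lies on the line, strictly between $u_n$ and $x_{n+1}$, and the directions from it towards $x_{n-1}$ and $\omega_n$ agree. Harmonicity at $s_n$ for $1\le n<n_1$ is now the identity $L_{n-1}+(p-1)r=pL_n$. For $n>n_1$ it holds because $u$ is balanced.

At $n=n_1$ the three directions are distinct, and we need the three triangle inequalities. The inequality $pL\le L_{n_1-1}+(p-1)r$ is equivalent to $2p^{n_1}\nu\ge r$. The inequality $(p-1)r\le pL+L_{n_1-1}$ holds because both $L$ and $L_{n_1-1}$ are at least $r(p-1)/(p+1)$. The third is clear, as $L_{n_1-1}\le r$.

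We have $\rho(s)=0$ for $s\le s_{n_1}$. On $[s_{n_1},s_1]$ both paths run along the ray from $u_{n_1}$ to $\omega_1$. On $[s_{n+1},s_n]$ their speeds differ by $p^n(L_n-L)=2p^n\nu-r$, and these numbers have the same sign for all $1\le n<n_1$. So $\rho$ has slope $|2p^n\nu-r|=r-2\lambda_n$ there.

In both cases, $g'$ rests at $x_1$ on $[s_1,1)$, while $h$ moves directly away from $x_1$ with speed $L=r-2\lambda_0$.
\end{proof}

\subsection{Some consequences}\label{sec:cons}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Let $F=\sum F_jX^j$ lie in the image of $\Col_i^\eta$. Theorem \ref{thm:C} gives
\[ v(F_j)+js\ge\Phi(s)-C\ee\qquad(0<s<1). \]
All slopes of $\Phi$ are at least $\nu$. Letting $s\to1$, we get $v(F_j)\ge\nu-C\ee-j$. Summing the positive parts of these bounds over $j$ gives (a).

Let $n\ge2$ be least with $p^n\nu\ge\lambda_\infty$. Then $\Phi(s_n)=\lambda_\infty s_n$ and $1/s_n<p^n\le pr/\nu$. Taking $s=s_n$, and $j$ such that $F_j$ is a unit, gives (b).

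In (c), the inverse image of the submodule is a stable lattice $T'$ with $T/T'\cong\cO/\varpi^a$. Its distance from any translate of $v_T$ by a constant is at least $a\,v(\varpi)/2$. By Theorem \ref{thm:A} and Proposition \ref{prop:unique}, there is a constant $\kappa$ with $v_{T'}\approx v_T+\kappa$. Hence $a\,v(\varpi)\approx0$.
\end{proof}

\begin{remark}\label{rem:sharp}
This section applies to every two-dimensional crystalline representation with weights $0,r$ and $\sigma>0$. Take $r=(p+1)p^j$, and let $T$ be induced from the $r$th power of the Lubin--Tate character of $\mathbb Q_{p^2}$ for the uniformiser $p$. Then $\sigma=\infty$. The inducing character is congruent to its conjugate modulo $p^{j+1}$, so $T/p^{j+1}T$ is a sum of two characters once $E$ is large enough. There are thus two stable lattices whose distance, even after scaling, is at least $(j+1)/2$, although the balanced norm is unique up to a constant. The error in Theorem \ref{thm:A} must therefore have order at least $\log_pr$.
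\end{remark}

\end{document}
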